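# Zero dynamics of wave networks with arbitrary wave speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacob, Morris and Zwart proved that the zero dynamics of a port-Hamiltonian network of waves are well posed and again port-Hamiltonian, provided that the travel times are commensurate. We treat arbitrary travel times and any number of inputs and outputs. The zero dynamics are always well posed. If the transfer function has full row rank, they are isomorphic to a finite port-Hamiltonian network, whose total travel time we compute. If it has full column rank, their growth bound is determined by the invariant zeros. Examples show that the port-Hamiltonian structure can fail without full row rank, that the order may have to increase, and that well-posedness can fail under in-domain coupling.

## 1. Setting and results

### 1.1 Networks

Fix travel times $\tau_1,\dots,\tau_n>0$ and put
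$$T=\sum_j\tau_j,\qquad X=\bigoplus_{j=1}^nL^2(0,\tau_j),\qquad \mathcal E=L^2_{\rm loc}[0,\infty).$$
The intervals $(0,\tau_j)$ are the *edges*. A *wave* on $X$ is a mild solution of $\partial_tx_j=\partial_\xi x_j$, that is,
$$x_j(\xi,t)=g_j(t+\xi),\qquad g\in\mathcal E^n.$$
Its *trace* at a point $a\in[0,\tau_j]$ of edge $j$ is the function $g_j(\cdot+a)\in\mathcal E$. In particular, $g$ is the outflow and $f=(g_j(\cdot+\tau_j))_j$ is the inflow.

A *network* is a control system
$$\partial_tx_j=\partial_\xi x_j,\qquad f=Ag+Bu,\qquad y=Cg+Du,\tag{1}$$
with input $u\in\mathcal E^p$, output $y\in\mathcal E^m$, and constant complex matrices, where $B$ is injective. Thus the wave determines the input.

Networks are the well-posed port-Hamiltonian systems
$$\partial_t\mathsf x=P_1\partial_\zeta(\mathcal H\mathsf x),\qquad 0<\zeta<1,$$
of [1] for which $P_1\mathcal H(\zeta)$ is diagonalized by a constant matrix. This includes every constant $\mathcal H$. It also includes all diagonal $P_1,\mathcal H$ with $\mathcal H^{\pm1}\in L^\infty$.

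Indeed, after reflections the diagonalized equations are $\partial_tq_j=\partial_\zeta(\lambda_jq_j)$ with $\lambda_j>0$. Put $\xi=\int_0^\zeta\lambda_j^{-1}$ and $x_j=\lambda_jq_j$. The boundary conditions become $\binom0u=Kf+Lg$, and the well-posedness condition is that $K$ is invertible [1, Theorem 2.1]. Solving for $f$ gives (1). Conversely, (1) is port-Hamiltonian with $P_1=I$ and $\mathcal H=\operatorname{diag}(1/\tau_j)$.

A trajectory is *nulling* if $y=0$. The nulling trajectories form the *zero dynamics*, and $V^*\subset X$ denotes the space of their initial states. By time invariance, nulling trajectories stay in $V^*$.

With $Z(s)=\operatorname{diag}(e^{-s\tau_j})$, the transfer function and the system matrix are
$$G=D+C(I-ZA)^{-1}ZB,\qquad P=\begin{pmatrix}I-ZA&-ZB\\ C&D\end{pmatrix}.$$
Let $\rho$ be the generic rank of $G(s)$. Each nonzero $\rho\times\rho$ minor of $G$ is asymptotic to $ce^{-hs}$, with $c\ne0$, as real $s\to+\infty$; see §2.1. Let $\delta$ be the least such $h$, with $\delta=0$ if $\rho=0$. For scalar $G\not\equiv0$, this is the dead time between input and output.

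When $\rho=p$, an *invariant zero* is a point $s\in\mathbb C$ at which $P(s)$ is not injective.

### 1.2 Previously known results

The best results I know are those of Jacob, Morris and Zwart [1]. Theorem numbers refer to the arXiv version.

* If $m=p$, the zero dynamics are well posed on all of $X$ exactly when the feedthrough is invertible (Theorem 2.5). This result also allows in-domain coupling.
* If all ratios $\tau_i/\tau_j$ are rational, then $V^*$ is closed. Under a nulling feedback, the dynamics on $V^*$ are a well-posed port-Hamiltonian system (Theorems 3.3 and 3.5).
* If $m=p=1$, $G\not\equiv0$, and all edges have the same speed, the zero dynamics are a network with at most $n$ edges (Theorem 4.2).

The last two proofs need edges of equal length. They then use either a finite-dimensional discrete-time system or the elimination of one whole edge at a time. To my knowledge, the case of singular feedthrough and incommensurate travel times has remained open. For $n\ge2$, almost every choice of travel times is incommensurate.

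### 1.3 New results

No arithmetic condition is imposed on the $\tau_j$ below.

**Theorem 1.** For every network (1), the following hold.

**(a)** The space $V^*$ is closed. A state belongs to $V^*$ as soon as some input keeps its output zero on $(0,T)$.

**(b)** One can select $p-\rho$ components $v$ of the input with the following property. For every $x_0\in V^*$ and $v\in\mathcal E^{p-\rho}$ there is exactly one nulling trajectory with these data, and
$$\|x(t)\|+\|(g,u)\|_{L^2(0,t)}\le c_t\big(\|x_0\|+\|v\|_{L^2(0,t)}\big).\tag{2}$$
In particular, $v=0$ defines a $C_0$-semigroup on $V^*$.

**(c)** If $\rho=p$, the growth bound of this semigroup is
$$\omega_*=\sup\{\operatorname{Re}s: s\text{ is an invariant zero}\},\qquad \sup\emptyset=-\infty.$$

To state the main theorem we specify the allowed changes of variables. An *interval space* is a finite direct sum of spaces $L^2(\Omega)$ over bounded intervals. A *partial translation* restricts a function to a subinterval of one summand, translates it into a summand of the target, and extends it by zero. An operator between interval spaces is *elementary* if it is a finite linear combination of partial translations. Elementary operators are bounded, and their sums and products are elementary.

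**Theorem 2.** Suppose $\rho=m$. There is a network with finitely many edges,
$$\partial_tw_i=\partial_\xi w_i\ \text{ on }(0,\ell_i),\quad i=1,\dots,N,\qquad \tilde f=\tilde A\tilde g+\tilde Bv,\tag{3}$$
with state space $\tilde X$ and total travel time
$$\ell_1+\dots+\ell_N=T-\delta,$$
and there are elementary operators $Q:X\to\tilde X$ and $J:\tilde X\to X$, such that:

**(a)** $Q|_{V^*}$ and $J$ are mutually inverse isomorphisms between $V^*$ and $\tilde X$.

**(b)** The formula $w(t)=Qx(t)$ is a bijection from the nulling trajectories of (1) onto the trajectories of (3). Here $v$ consists of the $p-m$ free inputs of Theorem 1. The outflow $g$ and the nulling input $u$ are constant linear combinations of $\tilde g$ and $v$.

**(c)** If also $p=m$, then for some $c\neq0$,
$$\det\big(I-\operatorname{diag}(e^{-s\ell_i})\tilde A\big)=c\,e^{\delta s}\det P(s).\tag{4}$$

We allow $N=0$, which means $V^*=\{0\}$. Theorem 2 covers every single-output network with $G\not\equiv0$ and every square network with $\det G\not\equiv0$. The remaining networks are described as follows.

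**Corollary 3.** For any network (1), there is a network (3) of total travel time $T-\delta$, with $p-\rho$ inputs and $m-\rho$ outputs, whose outputs do not depend on its inputs. The zero dynamics of (1) are isomorphic to the restriction of this network to its unobservable subspace.

Theorem 1 uses a Smith form over a ring of delay operators. For Theorem 2, this Smith form represents $V^*$ as the kernel of an elementary operator with an elementary right inverse. The main step, Proposition 5, shows that every such kernel has finitely many free interval coordinates.

Several ingredients have precedents. The Smith form is a version of the structure at infinity of delay systems; compare [2]. Theorem 1(a) is an output-nulling counterpart of the controllability time bound $\sum\tau_j$ in [3]. Theorem 1(c) parallels the classical stability theory of regular difference equations [4]. Proposition 5 uses Rokhlin towers, an idea familiar from crossed-product $C^*$-algebras [5]. We need an isomorphism given by a finite sum, rather than one in a norm completion, so we prove it directly.

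## 2. Proof of Theorem 1

### 2.1 Delay operators

Let $\mathcal K$ consist of the formal sums $a=\sum_\gamma a_\gamma z^\gamma$, with real exponents and complex coefficients, having finitely many nonzero terms below every bound. Let $\nu(a)$ be the least exponent occurring, with $\nu(0)=\infty$. Geometric series show that $\mathcal K$ is a field. In the ring $\mathcal O=\{\nu\ge0\}$, a nonzero element $a$ divides $b$ exactly when $\nu(a)\le\nu(b)$.

Let $z^\gamma$ act by $(z^\gamma\phi)(t)=\phi(t-\gamma)$. The locally square integrable functions on $\mathbb R$ with support bounded on the left then form a $\mathcal K$-vector space, since all sums are locally finite. We extend initial states and elements of $\mathcal E$ by zero. Elements of $\mathcal O$ preserve $\mathcal E$ and act causally and boundedly on each $L^2(0,t)$.

Put $Z=\operatorname{diag}(z^{\tau_j})$ and $\chi=\det(I-ZA)$. Then $\nu(\chi)=0$, so $I-ZA$ is invertible over $\mathcal O$. Since $g=x_0+Zf$, system (1) is equivalent to
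$$g=(I-ZA)^{-1}(x_0+ZBu),\qquad y=\Psi x_0+Gu,\tag{5}$$
where $\Psi=C(I-ZA)^{-1}$ and $G$ are now matrices over $\mathcal O$.

For row and column sets $\alpha,\beta$ of equal size, Schur's formula gives
$$\chi\det G_{\alpha\beta}=\det\begin{pmatrix}I-ZA&-ZB_\beta\\ C_\alpha&D_{\alpha\beta}\end{pmatrix}.$$
For $j\le n$, row $j$ on the right is affine in $z^{\tau_j}$. The other rows are constant. So the determinant is a finite sum whose exponents are subset sums of the $\tau_j$. Substituting $z^\gamma=e^{-s\gamma}$ shows that $\rho$ is the rank of $G$ over $\mathcal K$ and that
$$\delta=\min_{|\alpha|=|\beta|=\rho}\nu(\det G_{\alpha\beta})\le T.$$
Fix $\alpha,\beta$ attaining this minimum.

Apply Gaussian elimination to $G$, always choosing a pivot of least $\nu$. This gives matrices $U,U'$, invertible over $\mathcal O$, with
$$UGU'=\begin{pmatrix}\operatorname{diag}(z^{h_1},\dots,z^{h_\rho})&0\\0&0\end{pmatrix},\qquad h_i\ge0.\tag{6}$$
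By Cauchy–Binet, these operations preserve the least value of $\nu$ on the $\rho\times\rho$ minors. Hence $\sum h_i=\delta$.

### 2.2 Part (a)

By (5), $x_0\in V^*$ exactly when $\Psi x_0\in G\mathcal E^p$. By (6), this is equivalent to the two conditions
$$(U\Psi x_0)_i=0\ \text{ on }(0,h_i)\quad\text{for }i\le\rho,\tag{7}$$
$$(U\Psi x_0)_i=0\ \text{ on }(0,\infty)\quad\text{for }i>\rho.\tag{8}$$
Both are closed conditions on $x_0$.

Now suppose that $y=\Psi x_0+Gu$ vanishes on $(0,T)$. Then so does $Uy$. Since $(UGu)_i$ vanishes on $(0,h_i)$ and $h_i\le T$, condition (7) holds.

For $i\notin\alpha$, put $\alpha'=\alpha\cup\{i\}$ and define a row vector $N_i$ over $\mathcal O$ by
$$N_i\eta=\det\begin{pmatrix}G_{\alpha'\beta}&\eta_{\alpha'}\end{pmatrix}.$$
These $m-\rho$ rows annihilate $G$, and they are independent because $\det G_{\alpha\beta}\neq0$. They therefore form a basis of the left kernel of $G$ over $\mathcal K$. Schur's formula gives
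$$\chi N_iy=\chi N_i\Psi x_0=\det\begin{pmatrix}I-ZA&-ZB_\beta&-x_0\\ C_{\alpha'}&D_{\alpha'\beta}&0\end{pmatrix},$$
where the determinant is expanded along its last column.

The cofactor of $x_{0,j}$ omits row $j$, so its exponents lie in $[0,T-\tau_j]$. Since $x_{0,j}$ is supported in $[0,\tau_j]$, the right side is supported in $[0,T]$. The left side vanishes on $(0,T)$ by causality. Hence $N_i\Psi x_0=0$ identically. The last $m-\rho$ rows of $U$ are $\mathcal K$-linear combinations of the $N_i$, so (8) follows.

### 2.3 Part (b)

Take $v=u_{\beta^c}$. By Cramer's rule and the choice of $\alpha,\beta$, the matrix $H=G_{\alpha\beta}^{-1}G_{\alpha\beta^c}$ has entries in $\mathcal O$. The columns indexed by $\beta$ form a basis of the column space of $G$, so
$$Gu=G_{\cdot\beta}(u_\beta+Hv).$$
If $x_0\in V^*$, there is therefore an $\eta\in\mathcal E^\rho$ with $\Psi x_0+G_{\cdot\beta}\eta=0$. It is unique, and
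$$\eta=-G_{\alpha\beta}^{-1}(\Psi x_0)_\alpha.$$
The nulling inputs are exactly those with $u_\beta=\eta-Hv$, where $v$ is arbitrary.

Only finitely many terms of these formulas and of (5) contribute on $(0,t)$. This bounds $u$, $g$ and $f$ in $L^2(0,t)$. The inequality $\|x(t)\|^2\le\|x_0\|^2+\|f\|_{L^2(0,t)}^2$ completes the proof of (2). For $v=0$, uniqueness gives the semigroup law, and continuity of translations in $L^2$ gives strong continuity.

### 2.4 Part (c)

If $P(\lambda)\binom ab=0$ with $(a,b)\ne0$, then $a\neq0$, and $(g,u)=e^{\lambda t}(a,b)$ is a nulling trajectory. So the growth bound is at least $\omega_*$.

Conversely, fix a real $\omega>\omega_*$ and $\varepsilon>0$ with $\omega-\varepsilon>\omega_*$. Let $q=(g,u)$ belong to the nulling trajectory starting at $x_0\in V^*$. Iterating (2) gives $\|e^{-\omega_1t}q\|_{L^2}\le c\|x_0\|$ for some fixed $\omega_1>\omega$. For $\operatorname{Re}s>\omega_1$, the Laplace transforms satisfy
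$$P(s)\hat q(s)=\binom{\hat x_0(s)}0.\tag{9}$$

Since $\rho=p$, the matrix $P$ has a minor $\Delta\not\equiv0$ of size $n+p$. Cramer's rule gives $\hat q=F/\Delta$, where $F$ is the entire function $\hat x_0$ multiplied by a fixed matrix of finite exponential sums. Thus $\hat q$ extends meromorphically, and (9) remains valid. At a pole $\lambda$, the leading Laurent coefficient lies in $\ker P(\lambda)$. Hence $\hat q$ is holomorphic for $\operatorname{Re}s>\omega_*$.

We claim that there is $c_0>0$ such that every $s$ with $\omega\le\operatorname{Re}s\le\omega_1$ is the centre of a circle of radius at most $\varepsilon$ on which $|\Delta|\ge c_0$. Indeed, the translates $\Delta(s+\cdot)$ are exponential sums with fixed real exponents. Their coefficient vectors lie in a compact set not containing $0$. Each sum in this compact family has no zeros on some circle about $0$ of radius at most $\varepsilon$. A positive lower bound on that circle persists for nearby coefficients. A finite subcover proves the claim.

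For $s$ in this strip, the maximum principle and the mean value inequality give
$$|\hat q(s)|^2\le c_0^{-2}\sup_{|\sigma|\le\varepsilon}|F(s+\sigma)|^2\le c\int_{|\sigma|<2\varepsilon}|F(s+\sigma)|^2\,d^2\sigma.$$
By Plancherel, the $L^2$ norm of $F$ on vertical lines is at most $c\|x_0\|$, uniformly in any strip of finite width. Integrating the last inequality vertically gives the same kind of bound for $\hat q$ on all lines with $\omega\le\operatorname{Re}s\le\omega_1$. We already have it to the right of $\omega_1$.

The Paley–Wiener theorem now gives $\|e^{-\omega t}g\|_{L^2}\le c\|x_0\|$. Since $x_j(\xi,t)=g_j(t+\xi)$, it follows that $\|x(t)\|\le c'e^{\omega t}\|x_0\|$. ∎

## 3. A cancellation theorem for elementary operators

In this section $X$ and $Y$ are arbitrary interval spaces. Write $|X|$ for the sum of the lengths of the intervals of $X$.

For subspaces $V,V'$ of interval spaces, write $V\simeq V'$ if there are elementary operators between the ambient spaces that restrict to mutually inverse bijections between $V$ and $V'$. This is an equivalence relation, and it respects external direct sums. We use three further facts.

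1. Interval spaces of equal length are equivalent: lay their intervals end to end.
2. An internal direct sum whose projections are restrictions of elementary operators is equivalent to the corresponding external direct sum.
3. Two complements of the same subspace are equivalent if both decompositions have elementary projections. The projections onto the two complements give the inverse bijections.

We first construct a Rokhlin tower whose levels are unions of intervals.

**Lemma 4.** Let $\Sigma\subset\mathbb R$ be finite, let $\Omega$ be a bounded interval, and let $\varepsilon>0$. There are finite sets $F^\circ\subset F\subset\mathbb R$ and a locally finite union of intervals $E$ such that:

* $F^\circ+\Sigma\subset F$;
* the sets $E+\gamma$, $\gamma\in F$, are pairwise disjoint;
* $|\Omega\setminus(E+F^\circ)|<\varepsilon$.

*Proof.* Choose a $\mathbb Z$-basis $\gamma_1,\dots,\gamma_d$ of the additive group generated by $\Sigma\cup\{1\}$. Let the integer $c\ge1$ bound the absolute values of the coordinates of all elements of $\Sigma$. For an integer $L>2c$, put $M=L^d$ and, with integer $k_i$,
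$$F=\Big\{\sum k_i\gamma_i:0\le k_i<L\Big\},\qquad F^\circ=\Big\{\sum k_i\gamma_i:c\le k_i<L-c\Big\}.$$
Then $F^\circ+\Sigma\subset F$.

The $\gamma_i$ are rationally independent. By Kronecker's theorem there is a real $\theta\ge1$ with
$$\operatorname{dist}\Big(\theta\gamma_i-\frac{L^{i-1}}M,\ \mathbb Z\Big)<\frac1{dL^2M}\qquad(1\le i\le d).$$
For $\gamma=\sum k_i\gamma_i\in F$, the number $\theta\gamma$ is therefore within $1/(LM)$ of $k/M$ modulo $1$, where $k=\sum k_iL^{i-1}$. As $\gamma$ ranges over $F$, the integer $k$ takes each value $0,\dots,M-1$ once. Set
$$E=\Big\{t:\ \theta t\in\Big(\frac1{LM},\ \frac1M-\frac1{LM}\Big)+\mathbb Z\Big\}.$$
Then $\theta(E+\gamma)\subset(k/M,(k+1)/M)+\mathbb Z$, which proves disjointness.

The set $E+F^\circ$ has period $1/\theta\le1$ and density $d_L=(1-2/L)(1-2c/L)^d$. Its complement in $\Omega$ has measure at most $(|\Omega|+1)(1-d_L)$. This is less than $\varepsilon$ for large $L$. ∎

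**Proposition 5.** Let $\Phi:X\to Y$ and $R:Y\to X$ be elementary, with $\Phi R=I$. Then $|X|\ge|Y|$ and
$$\ker\Phi\simeq L^2(0,|X|-|Y|).$$

*Proof.* We may take $X=L^2(\Omega_X)$ and $Y=L^2(\Omega_Y)$, with $\Omega_X=(0,|X|)$ and $\Omega_Y=(0,|Y|)$. Every elementary operator then has the form
$$S\phi=\sum_az^a(c_a\phi),$$
with finitely many *shifts* $a$ and step functions $c_a$ on the source interval. Testing on short intervals shows that the $c_a$ are unique almost everywhere. Put $V=\ker\Phi$ and $\Pi=I-R\Phi$. This is an elementary projection onto $V$.

*Step 0: the case $\Pi=0$.* For an elementary endomorphism define $\operatorname{tr}S=\int c_0$. If $\Phi$ and $R$ have coefficients $c_a$ and $c'_a$, then
$$\operatorname{tr}(R\Phi)=\sum_a\int c'_{-a}(t+a)c_a(t)\,dt=\operatorname{tr}(\Phi R).$$
If $\Pi=0$, this says $|X|=|Y|$, and we are done. Assume from now on that $\Pi\ne0$.

*Step 1: choice of a tower.* Choose an interval $I_0\subset\Omega_X$ on which the coefficients of $\Pi$ are constant and not all zero. Shorten it until its translates by distinct shifts of $\Pi$ are disjoint. Then $\Pi$ is injective on $L^2(I_0)$.

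Apply Lemma 4 with $\Omega=\Omega_X\cup\Omega_Y$, with $\varepsilon=|I_0|/2$, and with $\Sigma$ containing all shifts of $\Pi$ and $R$. Put $\Theta=E+F$, $\Theta^\circ=E+F^\circ$, and
$$X^\circ=L^2(I_0\cap\Theta^\circ),\qquad Y^\circ=L^2(\Omega_Y\cap\Theta^\circ),\qquad Y'=L^2(\Omega_Y\setminus\Theta^\circ).$$
These are interval spaces, and
$$|Y'|<\varepsilon<|X^\circ|.\tag{10}$$

*Step 2: linear algebra in the tower.* Consider
$$\Lambda_0:X^\circ\oplus Y^\circ\to X,\qquad \Lambda_0(\phi,\eta)=\Pi\phi+R\eta.$$
This map is injective. Indeed, if its value is zero, applying $\Phi$ gives $\eta=0$, and then $\phi=0$ by the choice of $I_0$.

The set of $t\in E$ for which $t+F$ meets $\Omega$ is a finite union of bounded intervals. Cut it into finitely many intervals $E_\kappa$ so that, on every level $E_\kappa+\gamma$ with $\gamma\in F$, the coefficients of $\Pi,R$ and the indicator functions of $\Omega_X,\Omega_Y,I_0$ are constant. All these levels are disjoint.

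For fixed $\kappa$, identify each level with $E_\kappa$ by translation. The parts of $X^\circ\oplus Y^\circ$ and of $X$ supported on these levels become $L^2(E_\kappa;\mathbb C^{a_\kappa})$ and $L^2(E_\kappa;\mathbb C^{b_\kappa})$, for some integers $a_\kappa,b_\kappa$. Since $F^\circ+\Sigma\subset F$, the operator $\Lambda_0$ maps the first space into the second. It acts by a constant matrix, which is injective because $\Lambda_0$ is.

Complete each of these matrices to an invertible matrix by adding columns. Also add the identity on $L^2(\Omega_X\setminus\Theta)$. We obtain an interval space $X'$ and an elementary isomorphism, with elementary inverse,
$$\Lambda:X^\circ\oplus Y^\circ\oplus X'\to X$$
extending $\Lambda_0$. By construction,
$$|X'|=|X|-|X^\circ|-|Y^\circ|.\tag{11}$$

*Step 3: cancellation.* Put $V_0=\Pi X^\circ\subset V$. Step 2 gives $V_0\simeq X^\circ$ and
$$X=V_0\oplus RY^\circ\oplus\Lambda X',$$
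with elementary projections. Let $\pi_0$ be the projection onto $V_0$ in this decomposition, and put $W=(I-\pi_0)V$. Then $V=V_0\oplus W$. Since $X=V\oplus RY$, we also have
$$X=V_0\oplus RY^\circ\oplus W\oplus RY'.$$
The projections here are $\pi_0\Pi$, $R1_{\Theta^\circ}\Phi$, $(I-\pi_0)\Pi$ and $R(1-1_{\Theta^\circ})\Phi$, all of which are elementary. Comparing the two complements of $V_0\oplus RY^\circ$, and using $RY'\simeq Y'$, gives
$$W\oplus Y'\simeq X'.$$

By (10), $r=|X^\circ|-|Y'|$ is positive. Hence $V_0\simeq Y'\oplus L^2(0,r)$, and
$$V\simeq W\oplus V_0\simeq W\oplus Y'\oplus L^2(0,r)\simeq X'\oplus L^2(0,r).$$
By (11), the last interval space has length $|X|-|Y^\circ|-|Y'|=|X|-|Y|$. ∎

## 4. Proofs of Theorem 2 and Corollary 3

### 4.1 Coordinates on $V^*$

Assume $\rho=m$. Let $Y=\bigoplus_{i=1}^mL^2(0,h_i)$, so that $|Y|=\delta$, and define
$$\Phi:X\to Y,\qquad (\Phi x_0)_i=(U\Psi x_0)_i|_{(0,h_i)}.$$
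Condition (8) is empty, so $V^*=\ker\Phi$. Only finitely many terms of a series in $\mathcal K$ can move one given bounded interval so that it meets another. Hence $\Phi$ is elementary.

Let $G^+$ be a right inverse of $G$ over $\mathcal K$. For $\eta\in Y$, extended by zero, define functions on $\mathbb R$ by
$$u^\sharp=G^+U^{-1}\eta,\qquad g^\sharp=(I-ZA)^{-1}ZBu^\sharp.$$
They need not vanish for negative times. Put $(R\eta)_j=g^\sharp_j|_{(0,\tau_j)}$. Then $R:Y\to X$ is elementary, for the same reason as $\Phi$.

On all of $\mathbb R$ we have
$$Z^{-1}g^\sharp=Ag^\sharp+Bu^\sharp,\qquad Cg^\sharp+Du^\sharp=U^{-1}\eta.$$
Restricting to $t\ge0$ gives a trajectory of (1) with initial state $R\eta$, input $u=u^\sharp|_{[0,\infty)}$ and output $U^{-1}\eta$. By (5),
$$U\Psi R\eta+UGu=\eta.$$
Since $(UGu)_i$ vanishes on $(0,h_i)$, we obtain $\Phi R=I$.

Proposition 5 now gives an interval space $\tilde X$ of length $T-\delta$ and elementary operators $Q,J$ satisfying part (a).

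### 4.2 The dynamics in these coordinates

If $V^*=\{0\}$, the only nulling trajectory is zero. Theorem 1(b) then forces $p=m$, and part (b) is trivial. Assume $V^*\neq\{0\}$.

We use two observations about subdividing edges.

First, cutting an edge does not change the state space. The waves on the uncut edge are exactly the waves on its two pieces whose traces at the cut agree.

Second, let $S$ be elementary. Cut the target at the endpoints of the images of its partial translations. On each resulting edge $(0,\sigma)$,
$$(Sx)(\xi)=\sum_kc_kx_{j_k}(\xi+a_k),$$
where $(a_k,a_k+\sigma)$ lies within source edge $j_k$. Thus $S$ maps waves to waves on the subdivided target. Each trace of $Sx$ is a fixed finite linear combination of traces of $x$.

Subdivide $\tilde X$ so that $Q$ maps waves to waves. Let $\mathcal W$ be the set of waves $w$ on $\tilde X$ for which $Jw$ is a nulling trajectory of (1). Nulling trajectories stay in $V^*$, so part (a) shows that $x\mapsto Qx$ is a bijection from the nulling trajectories onto $\mathcal W$.

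For any wave $w$ on $\tilde X$, the function $Jw$ is a wave on a fixed subdivision of $X$. Let $B^+$ be a left inverse of $B$. Then $Jw$ is a nulling trajectory exactly when its traces agree at the cuts and its boundary traces satisfy
$$f=Ag+Bu,\qquad Cg+Du=0,\qquad\text{where }u=B^+(f-Ag).$$
Consequently, $\mathcal W$ is defined by finitely many constant linear relations among traces of $w$ at finitely many points. We include among these points those needed to express $f$ and $g$.

Cut $\tilde X$ at these points, and add the relations saying that the traces agree at the new cuts. This does not change $\mathcal W$. Let $\ell_1,\dots,\ell_N$ be the resulting edge lengths. All relations now involve only the inflow $\tilde f$ and outflow $\tilde g$. Thus there is a subspace $\mathcal L\subset\mathbb C^N\times\mathbb C^N$ such that
$$\mathcal W=\{\text{waves }w:\ (\tilde f(t),\tilde g(t))\in\mathcal L\text{ for a.e. }t\}.$$
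On $\mathcal W$, both $g$ and $u$ are constant linear functions of $(\tilde f,\tilde g)$. In particular, $v=\mathsf v(\tilde f,\tilde g)$ for a linear map $\mathsf v$.

We claim that
$$\pi:\mathcal L\to\mathbb C^N\times\mathbb C^{p-m},\qquad \pi(a,b)=(b,\mathsf v(a,b)),$$
is bijective.

*Surjectivity.* Given $(b,v_0)$, let $w_0$ equal the constant $b_i$ on edge $i$. Theorem 1(b) gives a nulling trajectory $x$ with initial state $Jw_0$ and $v\equiv v_0$. Put $w=Qx$. For almost every $t<\min\ell_i$, we have $\tilde g(t)=b$ and $\pi(\tilde f(t),\tilde g(t))=(b,v_0)$.

*Injectivity.* Choose a linear right inverse of $\pi$. It has the form $(b,v)\mapsto(\tilde Ab+\tilde Bv,b)$. Any element of $\ker\pi$ has the form $(a,0)$. By (5), there is a wave $w$ with
$$w(0)=0,\qquad \tilde f=\tilde A\tilde g+a.$$
Its boundary values are $(\tilde A\tilde g,\tilde g)+(a,0)$, so $w\in\mathcal W$ and $v=0$. Uniqueness in Theorem 1(b) gives $Jw=0$. Hence $w=0$ and $a=0$.

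It follows that $\mathcal W$ is exactly the set of trajectories of (3), and that $g,u$ are linear functions of $(\tilde g,v)$. The matrix $\tilde B$ is injective because $\pi^{-1}$ is. This proves part (b).

### 4.3 The determinant

Part (c) follows from a slightly stronger statement.

**Lemma 6.** Suppose $m=p=\rho$. Then (4) holds for every network without inputs whose semigroup is similar to the semigroup on $V^*$.

*Proof.* Fix $\lambda\in\mathbb C$. The generalized eigenvectors of the generator at $\lambda$ are the states whose orbits are $e^{\lambda t}$ times a polynomial in $t$. For a nulling trajectory, this means that $(g,u)=e^{\lambda t}\psi(t)$ with $\psi$ a vector polynomial. The equations of the zero dynamics then read
$$P(\lambda+d/dt)\psi=0,$$
where $P$ is expanded in its Taylor series at $\lambda$.

The Smith form over $\mathbb C[[s-\lambda]]$ shows that the space of polynomial solutions has dimension $\operatorname{ord}_\lambda\det P$. This is therefore the algebraic multiplicity of $\lambda$. The same argument applies to the network without inputs.

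The two determinants in (4) thus have the same zeros, with multiplicities. Both are entire functions of exponential type, so Hadamard's factorization theorem shows that their ratio is $ce^{bs}$. As real $s\to+\infty$, the left side of (4) tends to $1$, and $e^{\delta s}\det P(s)$ tends to a nonzero constant. Hence $b=\delta$. ∎

### 4.4 Proof of Corollary 3

Keep only the outputs $y_\alpha$, with $\alpha$ as in §2.1. This subsystem has full row rank $\rho$ and the same $\delta$. Theorem 2 identifies its zero dynamics with a network (3). By part (b), the remaining outputs $y_{\alpha^c}$ are constant linear functions of $(\tilde g,v)$. Take them as the outputs of (3).

All rows of $G$ are $\mathcal K$-linear combinations of the rows indexed by $\alpha$. So, from the zero initial state, $y_\alpha=0$ implies $y=0$. By linearity, the outputs of (3) do not depend on $v$. They vanish exactly on the trajectories starting in the unobservable subspace. ∎

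## 5. Sharpness

The time $T$ in Theorem 1(a) cannot be reduced in general. For edges connected in series, with $f_1=u$, $f_{j+1}=g_j$ and $y=g_n$, we have $V^*=\{0\}$. Yet nonzero states supported near the inlet give zero output for times arbitrarily close to $T$.

### Example 1: Theorem 2 fails without full row rank

Let $\tau_1/\tau_2$ be irrational, and take
$$f_1=f_2=u,\qquad y_1=g_1-u,\qquad y_2=g_2-u.$$
Here $\rho=1<m=2$. The output vanishes exactly when $g_1=g_2=u$ and $u$ has both periods $\tau_1$ and $\tau_2$. Its Fourier coefficients for the first period then satisfy $c_k(e^{2\pi ik\tau_2/\tau_1}-1)=0$, so $u$ is constant.

Thus $\dim V^*=1$. The state space of a network is zero or infinite-dimensional, so these zero dynamics are not isomorphic to any network. By [1], this cannot happen for commensurate travel times.

### Example 2: the number of edges may have to increase

Let $n\ge3$, and let $\tau_1<\dots<\tau_n$ be rationally independent. Take
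$$f_j=u+\sum_{i<j}g_i,\qquad y=\sum_{j=1}^ng_j.$$
Then
$$\det P(s)=G(s)=\prod_j(1+e^{-s\tau_j})-1,\qquad\delta=\tau_1.$$
Suppose that the zero dynamics were similar to a network with $N\le n$ edges. By Lemma 6, every number
$$k\cdot\tau-\tau_1,\qquad k\in\{0,1\}^n\setminus\{0\},$$
would be a subset sum of the $\ell_i$. These numbers span the $n$-dimensional rational vector space generated by the $\tau_j$. Hence $N=n$, and the $\ell_i$ form a basis of that space.

Let $\kappa_i(k)$ be the $i$-th coordinate of $k\cdot\tau-\tau_1$ in this basis. It is affine in $k$ and belongs to $\{0,1\}$ at every nonzero vertex of the cube. Starting from $(1,\dots,1)$, setting one entry of $k$ to zero either leaves $\kappa_i$ unchanged or switches it to the other value. Two different entries cannot both switch it: setting both to zero would give a value outside $\{0,1\}$ at a nonzero vertex.

So $\kappa_i$ depends on at most one entry, and $\kappa_i(0)\in\{0,1\}$ too. Then $-\tau_1$ is a subset sum of the positive numbers $\ell_i$, which is impossible.

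Every realization therefore has more than $n$ edges. The bound on the order in [1, Theorem 4.2] is replaced, for arbitrary speeds, by the identity $\sum\ell_i=T-\delta$.

### Example 3: in-domain coupling can destroy well-posedness

For real $a\ne0$, consider the port-Hamiltonian system with
$$P_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\mathcal H(\zeta)=\operatorname{diag}(e^{2a\zeta},e^{-2a\zeta}).$$
Its wave speeds are $\pm1$. The variables $r=e^{a\zeta}\mathsf x_1-e^{-a\zeta}\mathsf x_2$ and $l=e^{a\zeta}\mathsf x_1+e^{-a\zeta}\mathsf x_2$ satisfy
$$r_t=-r_\zeta-al,\qquad l_t=l_\zeta+ar.$$
Impose
$$r(0,t)=0,\qquad u(t)=l(1,t),\qquad y(t)=r(1,t)+l(0,t).$$
The incoming values are prescribed, so the system is well posed [1, Theorem 2.1]. For $\mu^2=s^2+a^2$, it has the solutions
$$r=-ae^{st}\frac{\sinh\mu\zeta}\mu,\qquad l=e^{st}\Big(\cosh\mu\zeta+s\frac{\sinh\mu\zeta}\mu\Big),\qquad y=e^{st}\Big(1-a\frac{\sinh\mu}\mu\Big).$$
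In particular, its scalar transfer function is not identically zero.

As a function of $\mu^2$, the expression $1-a\sinh\mu/\mu$ is entire of order $1/2$. It therefore has infinitely many zeros. Along them $|\sinh\mu|=|\mu/a|\to\infty$, so we may choose signs with $\operatorname{Re}\mu\to+\infty$. Taking $s=\mu\sqrt{1-a^2/\mu^2}=\mu+o(1)$ gives nonzero nulling trajectories with $\operatorname{Re}s\to+\infty$.

Hence no estimate $\|\mathsf x(\cdot,1)\|\le c\|\mathsf x(\cdot,0)\|$ holds on the zero dynamics, however small $a\ne0$ is. Theorems 1 and 2 therefore do not extend to all port-Hamiltonian systems, even with equal constant speeds. This does not contradict the commensurate-speed theorems of [1], which also exclude in-domain coupling.

The proof of Theorem 2 gives a finite $N$ that depends on Diophantine approximation of the travel times. I do not know whether $N$ can always be bounded in terms of $n$ alone.
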